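\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
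\newcommand{\bs}{\mathbf s}

\begin{document}

\title[Branch points of regular solutions]{The D\`ebes--Deschamps conjecture fails\\ for branch points of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\`ebes and Deschamps conjectured that each finite split embedding problem attached to a Galois extension $L/K$ has a regular solution over $K(t)$. Patching proves this for ample $K$. When $K$ contains the roots of unity, it gives solutions whose branch points are all rational over $L$.

We show that this form of the conjecture is false over rational function fields, and stays false if any fixed bound replaces degree one. For each $e$ there is a problem over $\bC(a_1,\dots,a_m)$, with kernel a $p$-group of class two, all of whose regular solutions have a branch point of degree greater than $e$ over $L$. We put no limit on the number of branch points. The conjecture without a degree bound remains open. The proof has three stages.
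\begin{itemize}
\item \S\ref{sec:galois} and \S\ref{sec:surface}: A central Frattini extension forbids most simple collisions of branch points.
\item \S\ref{sec:ineq}: Bogomolov's inequality, for a bundle of large rank, limits all other collisions.
\item \S\ref{sec:proof}: The branch curves then nearly lie in a pencil, and bounded degree rules this out.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

The embedding problems in this paper take a few lines to write down (\S\ref{sec:answer}). Galois theory occupies only \S\ref{sec:galois}; the rest concerns curves on a ruled surface. The longest argument is the proof of Prop.~\ref{prop:ineq}. A reader may prefer to accept that inequality at first, and see in \S\ref{sec:proof} how it is used.

\section{The question and its answer}

\subsection{Why look at the branch points}
Let $L/K$ be a finite Galois extension whose group $\Gamma$ acts on a finite group $R$. This defines the \emph{split embedding problem} $R\rtimes\Gamma\to\Gal(L/K)$, with \emph{kernel} $R$. A \emph{regular solution} is a Galois extension $E/K(t)$ that contains $L$ and is regular over $L$, together with an isomorphism $\Gal(E/K(t))\cong R\rtimes\Gamma$ compatible with the two maps to $\Gamma$.

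\begin{conj}[D\`ebes--Deschamps \cite{DD}]\label{conj:DD}
Every finite split embedding problem over every field has a regular solution.
\end{conj}

\subsubsection{What is known}
The case $L=K$ is the Regular Inverse Galois Problem. The conjecture also implies that all finite split embedding problems over a Hilbertian field are solvable, and so it implies Shafarevich's conjecture that the absolute Galois group of $\mathbb Q^{\rm ab}$ is free.

Pop \cite{Pop} proved Conj.~\ref{conj:DD} for ample fields, and Haran and Jarden \cite{HJ} gave an algebraic proof. It holds over all fields when $R$ is abelian, and over finite fields when $R$ is nilpotent (see \cite{FL}, which rests on \cite[Thm.~9.6.6]{NSW}). For the case $L=K$ over non-ample fields see \cite{Ko} and \cite{Ye}. The survey \cite{BSF} records the suspicion that the conjecture fails for some fields. No counterexample is known.

\subsubsection{The bounded form}
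The branch points of a regular solution are closed points of $\bP^1_L$. By the \emph{degree} of one we mean the degree of its residue field over $L$. Missing roots of unity force this degree up for a trivial reason, so suppose $K$ has characteristic $0$ and contains all roots of unity.

The construction in \cite{HJ} patches cyclic covers over a complete field and then specializes. Each cyclic piece can now be a Kummer cover with two $L$-rational branch points. So, for ample $K$, it gives the conjecture with all branch points of degree one. It is natural to ask for the same, or for any bound at all, over other fields.

\begin{quest}[Bounded form of Conj.~\ref{conj:DD}]\label{quest:bounded}
For $K$ as above, is there an integer $e$ such that every finite split embedding problem over $K$ has a regular solution with all branch points of degree at most $e$?
\end{quest}

We know of no earlier negative answer, even for $e=1$.

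\subsection{The answer}\label{sec:answer}
Let $k$ be a field of characteristic $0$, let $m\ge 7$, and let $p$ be an odd prime not dividing $m$. Put
\[
L=k(x_1,\dots,x_m),\qquad K=L^{S_m}=k(a_1,\dots,a_m),
\]
where the $a_i$ are the elementary symmetric functions. Let $V\subset\bF_p^m$ be the $S_m$-module of vectors with coordinate sum $0$. Give $R=V\times\bigwedge^2V$ the product
\[
(v,c)(v',c')=(v+v',\,c+c'+\tfrac12 v\wedge v').
\]
Then $R$ has exponent $p$, its Frattini subgroup $\bigwedge^2V$ is central, and lifts of $v$ and $v'$ have commutator $v\wedge v'$. Our embedding problem is
\begin{equation}\label{eq:problem}
R\rtimes S_m\longrightarrow \Gal(L/K)=S_m .
\end{equation}

\begin{thm}\label{thm:main}
For each $e\ge1$ there is an integer $m_0(e)$ with the following property. If $m\ge m_0(e)$ and $p>e$, then every regular solution of \eqref{eq:problem} has a branch point of degree greater than $e$ over $L$.
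\end{thm}

\begin{cor}
Let $k$ have characteristic $0$ and contain all roots of unity. Quest.~\ref{quest:bounded} has a negative answer for $K=k(y_1,y_2,\dots)$, even for kernels that are nilpotent of class two.
\end{cor}

\begin{proof}
For every $m$ this field is a rational function field in $m$ variables over a subfield, so Thm.~\ref{thm:main} applies to it for every $e$.
\end{proof}

\begin{exmp}[The Frattini step is the obstacle]
Let $k=\bC$, and let $\epsilon_i\in V$ be the projection of the $i$th unit vector. Adjoin to $L(t)$ the $p$th roots of $\prod_i(t-x_i)^{\lambda(\epsilon_i)}$ for all $\lambda\in V^\vee$. The result is Galois over $K(t)$, and a decomposition group at $\infty$ is a complement to $V$. So the Frattini quotient $V\rtimes S_m$ has a regular solution with the rational branch points $x_1,\dots,x_m$. The problem \eqref{eq:problem} itself has such solutions over the ample field $K((s))$.
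\end{exmp}

\begin{rem}
Thm.~\ref{thm:main} does not disprove Conj.~\ref{conj:DD}. It allows solutions whose branch points have very large degree; see \S\ref{sec:remains}.
\end{rem}

\subsection{The parts of the proof and their precedents}
As $(x_1,\dots,x_m)$ moves along a general line, the branch points of a solution sweep out curves on a ruled surface. We show four things.
\begin{enumerate}
\item[(a)] \S\ref{sec:frattini}, \S\ref{sec:nodes}: Two branch points with independent inertia in $V$ never collide simply.
\item[(b)] \S\ref{sec:symmetry}: Few pairs have dependent inertia, and every large set of branch points moves with many parameters.
\item[(c)] \S\ref{sec:ineq}, \S\ref{sec:near}: By (a) and (b), nearly all intersections occur at points that lie on nearly all of the curves.
\item[(d)] \S\ref{sec:descent}, \S\ref{sec:end}: With bounded degree, (c) can happen only if most of the curves are pulled back from a subfield of $L(t)$. We remove that possibility at the start.
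\end{enumerate}

Frattini covers, including the Heisenberg cover, constrain coalescing branch points in the theory of Modular Towers \cite[\S3.2, \S A.2]{Fr}. There the number of branch points is fixed. Step (c) resembles Kelly's complex Sylvester--Gallai theorem \cite{Ke}, which rests on Hirzebruch's inequality \cite{Hi}. The idea of twisting the cotangent bundle by fractional weights and applying Bogomolov's inequality is from the work of Panov \cite{Pa} and de Borbon--Panov \cite{dBP} on line and hyperplane arrangements. We carry it out for hypersurfaces with arbitrary singularities, and use stability along fibers as in \cite{Mo}. The last estimate of \S\ref{sec:end} is a form of Noether's classical inequality.

\section{Ingredients from Galois theory}\label{sec:galois}

A regular solution descends to a finitely generated subfield of $k$, together with the equations of its branch points. Embed that subfield in $\bC$. Regularity persists under the base change, and degrees of branch points do not increase. So from now on $k=\bC$.

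\subsection{Kummer systems and the Frattini step}\label{sec:frattini}

\begin{defn}
Let $S_m$ act on a rational function field $L(t)$, extending its action on $L$. A \emph{Kummer system} is an equivariant homomorphism $\lambda\mapsto f_\lambda$ from $V^\vee$ to $L(t)^\times/(L(t)^\times)^p$.

Each prime divisor $\alpha$ on a model of $L(t)$ has a \emph{vector} $v_\alpha\in V$, defined by $\lambda(v_\alpha)=\ord_\alpha f_\lambda \bmod p$. A \emph{branch point} is a closed point $\alpha$ of $\bP^1_L$ with $v_\alpha\ne0$. Its \emph{color} is the line $\bF_pv_\alpha$, and $d_\alpha$ is its degree. It is \emph{split} if $f_\lambda$ is a $p$th power in the completion at $\alpha$ whenever $\lambda(v_\alpha)=0$.
\end{defn}

We write $I$ for the set of geometric points over the branch points, and put $N=|I|=\sum d_\alpha$. We always require $N>0$. Elements of $I$ inherit colors and the property of being split.

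\begin{lem}\label{lem:frattini}
A regular solution $E$ of \eqref{eq:problem} gives a Kummer system whose branch points are all split, and are branch points of $E/L(t)$.
\end{lem}

\begin{proof}
The fixed field of $\bigwedge^2V$ is a Kummer extension of $L(t)$ with group $V$, and is Galois over $K(t)$. Kummer theory gives the equivariant map $\lambda\mapsto f_\lambda$. Regularity gives $N>0$.

Let $\alpha$ be a branch point. Its inertia group in $R$ maps onto $\bF_pv_\alpha$. It is central in the decomposition group, because the residue field contains $\bC$. So each $v$ in the image of the decomposition group satisfies $v\wedge v_\alpha=0$. That image is therefore $\bF_pv_\alpha$, and it fixes $f_\lambda^{1/p}$ when $\lambda(v_\alpha)=0$.
\end{proof}

\subsection{Two consequences of symmetry}\label{sec:symmetry}

\begin{lem}\label{lem:colors}
The group $A_m$ fixes no line in $V$. In any Kummer system at most $N/m$ elements of $I$ have a given color. In particular, $N\ge m$.
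\end{lem}

\begin{proof}
Since $A_m$ is perfect, a fixed line would consist of fixed vectors. These are constant, and so zero because $p\nmid m$. Proper subgroups of $A_m$ have index at least $m$. So each color has at least $m$ translates, and by equivariance these occur equally often.
\end{proof}

Choose the coordinate $t$ so that $I\subset\bar L$. For $J\subset I$, let $\rk J$ be the dimension of the $\bar L$-span of the vectors
\begin{equation}\label{eq:vectors}
(-db,\,1,\,b,\,b^2)\in\Omega_{\bar L/\bC}\oplus\bar L^3,\qquad b\in J.
\end{equation}

\begin{lem}\label{lem:rank}
In any Kummer system, $|J|\le (2N/m)\rk J$ for all $J\subset I$.
\end{lem}

\begin{proof}
If $|J|\le3$, then $\rk J=|J|$. For $|J|\ge3$ let $M_J$ be the field generated over $\bC$ by the cross-ratios of $J$. The annihilator of the vectors \eqref{eq:vectors} consists of pairs $(\partial,q)$, with $\partial$ a derivation and $q$ a polynomial of degree at most two, such that $\partial b=q(b)$ for $b\in J$. Given $\partial$, such a $q$ is unique, and it exists exactly when $\partial$ kills $M_J$. So $\rk J=3+\operatorname{trdeg}M_J$.

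Let $L'/K$ be a finite Galois extension containing $L$ and $I$, with group $G$. It permutes $I$ compatibly with cross-ratios, so it preserves $\rk$. As $\rk$ is submodular, the union $J_0$ of all nonempty sets minimizing $\rk J/|J|$ is again a minimizer. It is $G$-stable, so $|J_0|\ge m$. It suffices to show $\rk J_0\ge m/2$.

Let $G_0\subset G_1$ be the kernels of the actions of $G$ on $J_0$ and on $M=M_{J_0}$. The image of $G_0$ in $S_m$ is normal and fixes a color, so it is trivial. The group $G_1/G_0$ permutes $J_0$ preserving cross-ratios, so it embeds in $\PGL_2(\bar L)$. No finite subgroup of $\PGL_2(\bar L)$ involves $A_m$. So $G_1$, too, has trivial image in $S_m$.

Thus $G_1\subset\Gal(L'/L)$, and by Galois theory $S_m$ acts faithfully on $M\cap L$. By Buhler and Reichstein \cite{BR}, a stable subfield of $\bC(x_1,\dots,x_m)$ that contains $\bC$ and has faithful $S_m$-action has transcendence degree at least $\lfloor m/2\rfloor$. Hence $\rk J_0\ge3+\lfloor m/2\rfloor$.
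\end{proof}

\subsection{Reduction to systems that are not pullbacks}\label{sec:descent}
Suppose Thm.~\ref{thm:main} fails for some $e$. Then for infinitely many $m$ there is a prime $p>e$ and a regular solution with all branch points of degree at most $e$. From here on $e$ is fixed, and $o(\cdot)$ refers to $m\to\infty$ along such a sequence.

Let $L(u)\subset L(t)$ have finite index $\ell$. Call $b\in I$ \emph{full} for $u$ if the fiber $u^{-1}(u(b))$ consists of $\ell$ distinct points, all conjugate to $b$ over $L$. This depends only on the closed point under $b$, and it forces $\ell\le e$. At most $2\ell^2$ geometric points lie in ramified fibers of $u$. So, apart from those, $b$ is full exactly when its closed point is a union of fibers.

For distinct branch points $\beta,\gamma$, let $\psi_{\beta\gamma}\in L(t)$ have divisor $d_\gamma\beta-d_\beta\gamma$. Its degree is at most $e^2$.

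\begin{prop}\label{prop:primitive}
There are $\theta>0$ and Kummer systems, for infinitely many $m$, such that:
\begin{enumerate}
\item[(a)] all branch points have degree at most $e$;
\item[(b)] all but $o(N)$ elements of $I$ are split; and
\item[(c)] for each $L(u)\subsetneq L(t)$ of finite index, at least $\theta N$ elements of $I$ are not full for $u$.
\end{enumerate}
\end{prop}

\begin{proof}
Start from the systems of Lem.~\ref{lem:frattini}. Let $\ell$ be the largest integer such that, along some subsequence, there are subfields $L(u)$ of index $\ell$ for which all but $o(N)$ points are full. Then $1\le\ell\le e$. Pass to that subsequence. By maximality there is $\theta_0>0$ such that, for large $m$, every subfield of index greater than $\ell$ has at least $\theta_0N$ points that are not full.

\emph{The field $L(u)$ is $S_m$-stable for large $m$.} Take $g\in S_m$. All but $o(N)$ points are full for both $u$ and $gu$, uniformly in $g$. If $\beta,\gamma$ are full for both, then $\psi_{\beta\gamma}$ lies in $L(u)\cap L(gu)$. By L\"uroth's theorem this intersection is a field $L(u')$ of index at most $e^2$, and each such $\beta$ is a union of fibers of $u'$. So all but $o(N)$ points are full for $u'$. Its index is then at most $\ell$, which gives $L(u)=L(gu)$.

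Now replace each $f_\lambda$ by its norm to $L(u)$. This is a Kummer system on $L(u)$. Its branch points are images of old ones, so (a) holds. A full branch point $\alpha$ is the only point over its image $\alpha'$. Hence $v_{\alpha'}=\ell v_\alpha$, which is nonzero as $p>\ell$. Also $\alpha'$ is split, since the norm of a local $p$th power is a $p$th power. The new system has $N'=N/\ell+o(N)$ geometric branch points, and (b) follows.

Finally let $L(u'')\subsetneq L(u)$ have finite index. If $b$ is full for $u$, and $u(b)$ is full for $u''$ in the new system, then $b$ is full for $u''$ in the old one. So the new system has at least $(\theta_0N-o(N))/\ell$ points that are not full for $u''$. This gives (c) with $\theta=\theta_0/2$.
\end{proof}

The rest of the paper shows that systems as in Prop.~\ref{prop:primitive} do not exist. We take $m$ large throughout.

\section{Collisions on a ruled surface}\label{sec:surface}

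\subsection{A model of least height}
View $L$ as the function field of $\bP^m$. A \emph{model} is a $\bP^1$-bundle $\pi:X\to U$ with generic fiber $\bP^1_L$, where $\bP^m\setminus U$ has codimension at least two. We freely remove further closed sets of codimension two from $U$. Let $D_\alpha\subset X$ be the closure of the branch point $\alpha$, and $D=\sum D_\alpha$. We may assume $D$ is finite over $U$.

Let $B\subset U$ be a line, general for the finitely many constructions below. Put $S=\pi^{-1}(B)$, $C_\alpha=D_\alpha\cap S$ and $C=\sum C_\alpha$. By Bertini's theorem each $C_\alpha$ is reduced and irreducible.

Let $F$ be the class of a fiber of $S\to B$, and $\xi=-\frac12K_{S/B}$. Then $\xi^2=F^2=0$ and $\xi\cdot F=1$. Define $h_\alpha$ and the \emph{height} $H$ by
\[
C_\alpha\equiv d_\alpha(\xi+h_\alpha F),\qquad C\equiv N(\xi+HF).
\]
The discriminant of $C\to B$ has degree
\begin{equation}\label{eq:disc}
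C\cdot(C+K_{S/B})=2N(N-1)H .
\end{equation}
This is a nonnegative integer, so we can fix a model with $H$ minimal.

\begin{lem}\label{lem:model}
We have $H>0$. Every point of $C$ has multiplicity at most $N/2$. The class $A=\xi+2HF$ is nef, and $\sum d_\alpha|h_\alpha|\le5NH$.
\end{lem}

\begin{proof}
If $H=0$, then $D$ is \'etale over the simply connected $U$. It is then a disjoint union of sections, whose cross-ratios are regular on $U$ and so constant. That gives $\rk I=3$, contrary to Lem.~\ref{lem:rank}.

A point of multiplicity $\mu>N/2$ is the only such point in its fiber. So it lies on a section of $X$ over a prime divisor of $U$, along which $D$ has multiplicity $\mu$. The elementary transformation along that section changes $C^2=2N^2H$ by $(N-\mu)^2-\mu^2<0$ for each point of the divisor on $B$. This contradicts minimality.

Let $\xi-hF$, with $h\ge0$, be the class of a section of $S$ of least self-intersection. The nef cone is spanned by $F$ and $\xi+hF$. Every $C_\alpha$, except perhaps that section, has $h_\alpha\ge h$. So $NH\ge(N-2)h$, and $h\le2H$. Thus $A$ is nef, and $h_\alpha\ge-2H$ gives $|h_\alpha|\le h_\alpha+4H$.
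\end{proof}

\subsection{Which collisions are simple}\label{sec:nodes}
Let $\sY$ be the sum of all prime divisors of $X$ with nonzero vector. It consists of $D$ and some divisors pulled back from $U$. So $Y=\sY\cap S$ equals $C+T$, where $T$ is a sum of distinct fibers. Each component of $Y$ has a color. A \emph{node} is a point with exactly two smooth branches, crossing transversally.

\begin{lem}\label{lem:nodes}
If a node of $Y$ lies on $C_\alpha$, and $\alpha$ is split, then its two branches have the same color.
\end{lem}

\begin{proof}
We may assume the other branch lies on a different component of $\sY$, with vector $v'$. The node is a general point of a subvariety $Z$ of codimension two in $X$. Local equations $g,g'$ of the two components are regular parameters in the factorial ring $\sO_{X,Z}$.

Suppose $\lambda(v_\alpha)=0$. Modulo $p$th powers, $f_\lambda$ is a unit of that ring times $(g')^{\lambda(v')}$. Its restriction to $D_\alpha$ is a $p$th power, and has order $\lambda(v')$ modulo $p$ along $Z$. So $\lambda(v')=0$. This holds for all such $\lambda$, so $v'\in\bF_pv_\alpha$.
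\end{proof}

\begin{lem}\label{lem:fibers}
The divisor $T$ has at most $8NH$ components. Hence $Y\cdot A\le11NH$.
\end{lem}

\begin{proof}
Take a fiber in $T$. By Lem.~\ref{lem:nodes}, a point where it meets $C$ with multiplicity one lies on a $C_\alpha$ that has the fiber's color or is not split. There are at most $N/m+o(N)\le N/2$ such points. So the fiber meets $C$ in at most $3N/4$ distinct points, and contributes at least $N/4$ to the discriminant. Now use \eqref{eq:disc} and $C\cdot A=3NH$.
\end{proof}

\subsection{Removing the points of large multiplicity}\label{sec:blowup}
Fix $\eta$ with $\eta N\ge2$; we choose it in \S\ref{sec:near}. For a point $q$ of $S$, possibly infinitely near, let $\mu_q$ be the multiplicity at $q$ of the strict transform of $C$. Put
\[
\sQ=\{q:\mu_q>\eta N\},\qquad n=|\sQ|,
\]
and let $\tilde S\to S$ be the blow-up of all points of $\sQ$. Tildes denote strict transforms.

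Repeatedly blow up the codimension two loci in $X$ along which the strict transform of $D$ has multiplicity greater than $\eta N$. After shrinking $U$ this gives a smooth variety $\tilde X$, in which $\tilde S$ is the preimage of $B$. Put $\tilde\Omega=\Omega_{\tilde X}|_{\tilde S}$. The normal bundle of $\tilde S$ is pulled back from the curve $B$, so
\begin{equation}\label{eq:chomega}
2\ch_2(\tilde\Omega)=K_{\tilde S}^2-2c_2(\tilde S)=-3n .
\end{equation}

\begin{lem}\label{lem:puiseux}
Let $P$ be a singular point of $\tilde Y$, of multiplicity $\mu$. Let $z$ be a local coordinate on $\tilde S$ at $P$ whose zero curve is not tangent to $\tilde Y$. Then $z$ extends to analytic coordinates $(z,y,\bs)$ on $\tilde X$, with $\tilde S=\{\bs=0\}$, in which $\tilde\sY$ has equation $\prod_{i=1}^\mu(y-b_i)=0$. Here, for some $r$, the $b_i$ are holomorphic in $(z^{1/r},\bs)$ and divisible by $z$, and
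\[
b_i-b_j=z^{\rho_{ij}}\cdot(\text{unit}),\qquad \rho_{ij}\ge1\quad(i\ne j).
\]
\end{lem}

\begin{proof}
The point $P$ is a general point of a codimension two component $Z$ of the singular locus of $\tilde\sY$, and $Z$ is transverse to $\tilde S$. Choose coordinates with $Z=\{z=y=0\}$, so that the slices $\bs={\rm const}$ lie over lines near $B$.

Since $B$ is general, the curves cut out on these slices have the same multiplicity $\mu$ and the same Milnor number on $Z$. On each slice the $y$-discriminant vanishes at $z=0$ to order equal to the Milnor number plus $\mu-1$. So the discriminant is a unit times a power of $z$. The Abhyankar--Jung theorem gives the roots $b_i$ and the form of their differences. They are divisible by $z$ because the multiplicity along $Z$ is $\mu$.
\end{proof}

Define
\[
\iota_P=\sum_{i\ne j}\rho_{ij},\qquad
\nu_\alpha=\sum_P\ \sum_{\substack{i\ne j\\ i,j\text{ roots of }\tilde C_\alpha}}\rho_{ij},
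\]
with sums over ordered pairs. The standard formulas for plane branches give two facts. First, $\iota_P$ is at least the sum of the local intersection numbers at $P$, over ordered pairs of distinct components of $\tilde Y$. Second, if $g_\alpha$ is the geometric genus of $C_\alpha$, then
\begin{equation}\label{eq:delta}
2p_a(\tilde C_\alpha)\le 2g_\alpha+\nu_\alpha .
\end{equation}

\section{The inequality for collisions}\label{sec:ineq}

\begin{prop}\label{prop:ineq}
Let $\sigma$ be rational with $2\le\sigma\le m/2$, and put $w=\sigma/N$. Then
\[
(2w-w^2)\sum_\alpha(\nu_\alpha-\tilde C_\alpha^2)+\frac{w^2}4\sideset{}{'}\sum_P\iota_P\ \le\ 3n+\frac{44\sigma^2H}{m}.
\]
The primed sum is over the singular points of $\tilde Y$ that are not nodes and have multiplicity at most $1/w$.
\end{prop}

We build a vector bundle $E$ on a cover of $\tilde S$. In \S\ref{sec:build} we bound $2\ch_2(E)$ from below by the left side minus $3n$. In \S\ref{sec:upper} we bound it from above by $44\sigma^2H/m$. Note that $w\le1/2$, because $N\ge m$.

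All intersection numbers on a cover are divided by its degree over $S$. We keep the same names for divisors and bundles after pulling them back.

\subsection{Building the bundle}\label{sec:build}

\subsubsection{Modifications}
Let $E$ be a bundle on a smooth projective surface, $Z$ an effective divisor, and $\Lambda\subset E|_Z$ a subbundle. The \emph{modification} of $E$ along $(Z,\Lambda)$ is the preimage of $\Lambda(Z)$ in $E(Z)$. It is a bundle containing $E$, with quotient $\Lambda(Z)$. By Riemann--Roch, modifying increases $2\ch_2$ by
\begin{equation}\label{eq:modif}
2\deg\Lambda+(\operatorname{rank}\Lambda)\,Z^2 .
\end{equation}
Here $\deg\Lambda$ counts the components of $Z$ with their multiplicities. By GAGA we may describe $\Lambda$ in analytic coordinates.

\subsubsection{Separating the branches}
Choose one rational function $z$ on $\tilde S$ that satisfies the hypothesis of Lem.~\ref{lem:puiseux} at every singular point $P$ of $\tilde Y$. By Bertini we can arrange that its divisor is reduced and smooth along $\tilde Y$, and transverse to $\tilde Y$ at all other points. Choose one $r$ that works for all $P$.

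Let $S_1\to\tilde S$ be the cover defined by $z_1=z^{1/r}$, with its singular points resolved; none of them lies over $\tilde Y$. Over $P$ it has coordinates $(z_1,y)$, and $\tilde Y$ pulls back to the $\mu$ smooth arcs $y=b_i(z_1,0)$.

For each integer $l\ge1$, the relation $r\rho_{ij}\ge l$ partitions the roots at $P$. A class $c$ with at least two elements is a \emph{cluster of level $l$}. The arcs in $c$ pass through a common $l$th infinitely near point. Blow up all these points, and call the result $S_2$. Let $\sE_c$ be the total transform of the exceptional curve of $c$, and $e_c$ its strict transform. The strict transform $Y'$ of $\tilde Y$ is smooth. The $\sE_c$ are mutually orthogonal, and
\[
\sE_c^2=-1/r,\qquad \sE_c\cdot Y'=|c|/r .
\]
At each level $l\le r$ there is one cluster at $P$, consisting of all the roots. Call clusters of level $l>r$ \emph{deep}.

Write $\tilde Y_j$ for the components of $\tilde Y$, and $\nu=\sum\nu_\alpha$. Their strict transforms on $S_2$ are disjoint, so
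\begin{equation}\label{eq:Yprime}
(Y')^2=\sum_j\tilde Y_j^2-\nu-\frac1r\sum_c|c| .
\end{equation}

Put $a_P=\min(1,w\mu/2)$ for a point $P$ of multiplicity $\mu$, and $a_c=\min(1,w|c|)$ for a deep cluster. Define
\[
Z_1=\sum_Pa_P\sum_{\substack{c\text{ at }P\\ \text{not deep}}}\sE_c,\qquad
Z_2=\sum_{c\text{ deep}}a_c\sE_c,\qquad Z_3=wY' .
\]
Adjoin roots of finitely many local equations, take a Galois closure over $\bC(S)$, and resolve. This gives a smooth projective $S'\to S_2$ on which $Z_1,Z_2,Z_3$ are integral. We modify $\tilde\Omega$ on $S'$ along these three divisors in turn. Let $\zeta_1,\zeta_2$ be local equations of $Z_1,Z_2$.

\subsubsection{The three steps}
\emph{Step 1.} The sum of the $\sE_c$ at $P$ that are not deep is the divisor of the ideal $(z,y)$. Since $a_P\le1$, the function $\zeta_1$ divides $z$ and $y$. So $dy$ and $dz$ span a trivial subbundle of $\tilde\Omega|_{Z_1}$ of rank two. The modification $E^{(1)}$ has local basis $dy/\zeta_1$, $dz/\zeta_1$, $d\bs$. By \eqref{eq:modif}, $2\ch_2$ changes by $-2\sum a_P^2$.

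\emph{Step 2.} Put $\omega_i=dy-db_i$. As $z$ divides $b_i$, the form $\omega_i/\zeta_1$ is a nowhere vanishing section of $E^{(1)}$ near the preimage of $P$. Differentiating $b_i-b_j=z^{\rho_{ij}}\cdot(\text{unit})$ gives
\begin{equation}\label{eq:glue}
(\omega_i-\omega_j)/\zeta_1\in z^{\rho_{ij}-1}E^{(1)} .
\end{equation}

Let $O_i$ be the open set obtained from a neighborhood of the preimage of $P$ by removing the curves $e_c$ with $i\notin c$. The $O_i$ cover that preimage. On $S_2$ the function $z_1$ vanishes to order one along every $e_c$. If $c$ is deep of level $l$, the coefficient of $e_c$ in $Z_2$ is at most $l-r$. Only curves of level $l\le r\rho_{ij}$ meet $O_i\cap O_j$. So $\zeta_2$ divides $z^{\rho_{ij}-1}$ there.

By \eqref{eq:glue} the sections $\omega_i/\zeta_1$ glue to a line subbundle of $E^{(1)}|_{Z_2}$, isomorphic to $\sO(Z_1)|_{Z_2}$. Call the modification $E^{(2)}$. Since $Z_1\cdot Z_2=0$, the number $2\ch_2$ changes by $-\frac1r\sum a_c^2$.

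\emph{Step 3.} Let $\Lambda_0\subset\tilde\Omega|_{Y'}$ be the line subbundle generically spanned by the conormal of $\tilde\sY$. Near the $i$th arc it is spanned by $\omega_i$. Let $g$ be a local equation of the component of $\tilde\sY$ containing that arc. On the arc, $dg$ equals $\omega_i$ times a unit times $\prod(b_i-b_j)$, the product taken over the other roots of that component. Hence
\[
\deg\Lambda_0=\nu-\sum_j\tilde Y_j^2 .
\]
On $O_i$ the section $\omega_i/(\zeta_1\zeta_2)$ of $E^{(2)}$ vanishes nowhere. So $\Lambda_0(Z_1+Z_2)$ is a line subbundle of the restriction of $E^{(2)}$ to the pullback of $Y'$. Restrict it to $Z_3$, and let $E$ be the modification. Now $2\ch_2$ changes by
\[
2w\bigl(\deg\Lambda_0+(Z_1+Z_2)\cdot Y'\bigr)+w^2(Y')^2 .
\]

\subsubsection{The lower bound}
Adding the three changes to \eqref{eq:chomega}, and using \eqref{eq:Yprime}, we get
\[
2\ch_2(E)=-3n+(2w-w^2)\Bigl(\nu-\sum_j\tilde Y_j^2\Bigr)+\sum_P\gamma_P,
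\]
where
\[
\gamma_P=(2a_Pw\mu-2a_P^2-w^2\mu)+\frac1r\sum_{c\text{ deep at }P}\bigl(2a_cw|c|-a_c^2-w^2|c|\bigr).
\]
The first bracket is $w^2\mu(\mu-2)/2$ if $w\mu\le2$, and $(2-w)w\mu-2$ otherwise. The bracket for $c$ is $w^2|c|(|c|-1)$ if $w|c|\le1$, and $(2-w)w|c|-1$ otherwise. All of these are nonnegative.

If $w\mu\le1$, they add up to
\[
\gamma_P=w^2\Bigl(\frac{\mu(\mu-2)}2+\sum_{i\ne j}(\rho_{ij}-1)\Bigr).
\]
For $\mu\ge3$ we have $\mu(\mu-2)/2\ge\mu(\mu-1)/4$. For a double point that is not a node, $\rho_{12}\ge3/2$. In both cases $\gamma_P\ge w^2\iota_P/4$.

Finally, components of $\tilde Y$ that come from fibers have $\tilde Y_j^2\le0$, so we may drop them. This is the lower bound we wanted.

\subsection{The upper bound}\label{sec:upper}
The \emph{slope} of a torsion-free sheaf $G$ on $S'$ is $c_1(G)\cdot F/\operatorname{rank}G$. Take the Harder--Narasimhan filtration of $E$ on the generic fiber of $S'\to B$. Extend it to saturated subsheaves $0=E_0\subset\dots\subset E_l=E$, and let $\chi_1>\dots>\chi_l$ be the slopes of the quotients. Write $\Omega$ for $\Omega_X|_S$ and its pullbacks. It is a subsheaf of $E$.

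\begin{lem}\label{lem:slopes}
We have $0\le\chi_l$ and $\chi_1\le2\sigma/m$.
\end{lem}

\begin{proof}
The generic fiber of $S\to B$ is $\bP^1$ over $\bC(B)$. On it $\Omega=\sO^m\oplus\sO(-2)$, and the conormal line at $b\in I$ is spanned by $dt-db$. On the generic fiber of $S'$, the bundle $E$ is the modification along these lines with weight $w$.

This description is Galois invariant. So each $E_j$ comes from a subbundle $G\subset\Omega$ on $\bP^1$. If $J$ is the set of $b\in I$ whose conormal line lies in $G$, then
\[
c_1(E_j)\cdot F=\deg G+w|J|,\qquad c_1(E/E_j)\cdot F=\deg(\Omega/G)+w(N-|J|).
\]

Embed $\Omega$ in $\sO^{m+3}$ by $dt\mapsto(1,t,t^2)$. The conormal lines are then spanned by the vectors \eqref{eq:vectors}. Since $B$ is general, their subsets keep their ranks on $B$. Let $G$ have rank $g$ and degree $-a\le0$. Its dual is globally generated, with $g+a$ independent sections. So $G$ lies in a constant subspace of dimension at most $g+a$. By Lem.~\ref{lem:rank},
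\[
\deg G+w|J|\le-a+\frac{2\sigma}m(g+a)\le\frac{2\sigma}m\,g .
\]
This bounds $\chi_1$.

For $\chi_l$ take $j=l-1$; only the case $\deg(\Omega/G)<0$ needs an argument. Then $(\Omega/G)^\vee$ is a subbundle of $\sO^m\oplus\sO(2)$ of positive degree. It therefore contains the summand $\sO(2)$, and has degree at most $2$. So $G\subset\sO^m$, the set $J$ is empty, and $c_1(E/E_j)\cdot F\ge\sigma-2\ge0$.
\end{proof}

\begin{lem}\label{lem:horizontal}
For each $j$, $c_1(E_j)\cdot\xi\le11\sigma H$.
\end{lem}

\begin{proof}
The bundle $\Omega$ is an extension of $K_{S/B}=-2\xi$ by the pullback of $\Omega_{\bP^m}|_B=\sO(-2)\oplus\sO(-1)^{m-1}$. Each of these line bundles has negative degree against the nef class $A$. So $c_1(E_j\cap\Omega)\cdot A\le0$.

Curves of $S'$ that are contracted in $S$ have degree $0$ against $A$. Away from them, $E/\Omega$ is a line bundle on $wY$. So Lem.~\ref{lem:fibers} gives $c_1(E_j)\cdot A\le wY\cdot A\le11\sigma H$. Finally $\xi=A-2HF$, and $c_1(E_j)\cdot F\ge0$ by Lem.~\ref{lem:slopes}.
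\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:ineq}]
We use Bogomolov's theorem in the following form \cite[Thm.~7.3.3]{HL}. Let $G$ be a torsion-free sheaf on a smooth complex projective surface, with $2\ch_2(G)>c_1(G)^2/\operatorname{rank}G$. Then it has a subsheaf $G'$ such that the class
\[
c_1(G')/\operatorname{rank}G'-c_1(G)/\operatorname{rank}G
\]
has positive square and positive degree against ample classes.

Such a class has positive intersection with $F$. So no quotient $G_j=E_j/E_{j-1}$ satisfies the hypothesis. Also, the Hodge index theorem gives $c^2\le2(c\cdot F)(c\cdot\xi)$ for every divisor class $c$ on $S'$. Therefore
\[
2\ch_2(G_j)\le c_1(G_j)^2/\operatorname{rank}G_j\le2\chi_j\,c_1(G_j)\cdot\xi .
\]
Put $\chi_{l+1}=0$ and sum by parts. By Lems.~\ref{lem:slopes} and \ref{lem:horizontal},
\[
2\ch_2(E)\le2\sum_{j=1}^l(\chi_j-\chi_{j+1})\,c_1(E_j)\cdot\xi\le22\chi_1\sigma H\le44\sigma^2H/m .
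\]
Combine this with the lower bound of \S\ref{sec:build}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection{The branch curves nearly lie in a pencil}\label{sec:near}

\subsubsection{Choosing the scale}
Put $\bar y_q=\mu_q/N$. The sum $\sum\mu_q(\mu_q-1)$, over all singular points of $C$ including the infinitely near ones, is twice the $\delta$-invariant. So it is at most the degree \eqref{eq:disc} of the discriminant. Hence $\sum\bar y_q^2\le4H$ over these points.

Let $n_j$ count those with $\bar y_q>2^{-j}$. Then $\sum_j4^{-j}n_j\le\frac43\sum\bar y_q^2\le6H$. With $j_0=\lfloor\frac1{20}\log_2m\rfloor$, some $j$ in $[j_0,2j_0]$ has $4^{-j}n_j\le6H/j_0$. Take $\eta=2^{-j}$ in \S\ref{sec:blowup}. Then
\begin{equation}\label{eq:scale}
\eta=o(1),\qquad \eta\ge m^{-1/10},\qquad \eta^2n=o(H),\qquad n\le m^{1/5}H .
\end{equation}

For $q\in\sQ$ let $\sE_q$ be the total transform on $\tilde S$ of its exceptional curve. Let $d_\alpha y_{\alpha q}$ be the multiplicity at $q$ of the strict transform of $C_\alpha$, so that $0\le y_{\alpha q}\le1$. Write $\bE$ for the average in which $\alpha$ has weight $d_\alpha/N$. Put
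\[
c_\alpha=\frac{\tilde C_\alpha}{d_\alpha}=\xi+h_\alpha F-\sum_{q\in\sQ}y_{\alpha q}\sE_q,\qquad
\bar c=\bE\,c_\alpha=\xi+HF-\sum_{q\in\sQ}\bar y_q\sE_q .
\]
We measure the failure of the curves to form a pencil by the nonnegative numbers
\[
W_\alpha=\sum_{\beta\ne\alpha}\frac{d_\beta}N\,c_\alpha\cdot c_\beta,\qquad
\Delta_\alpha=-(c_\alpha-\bar c)^2=\sum_{q\in\sQ}(y_{\alpha q}-\bar y_q)^2 .
\]

\subsubsection{Two choices of weight}

\begin{lem}\label{lem:W}
$\bE\,W_\alpha=o(H)$.
\end{lem}

\begin{proof}
We must show $\sum_{\alpha\ne\beta}\tilde C_\alpha\cdot\tilde C_\beta=o(N^2H)$. Apply Prop.~\ref{prop:ineq} with $\sigma=1/(2\eta)$. Every point of $\tilde Y$ has multiplicity at most $\eta N+1\le1/w$. By Lem.~\ref{lem:model}, $\sum\tilde C_\alpha^2\le\sum2d_\alpha^2h_\alpha\le10eNH$. So \eqref{eq:scale} gives
\[
\sideset{}{'}\sum_P\iota_P\le\frac{4N^2}{\sigma^2}\Bigl(3n+\frac{44\sigma^2H}m+20e\sigma H\Bigr)=o(N^2H).
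\]
This accounts for all intersections except those at nodes of $\tilde Y$.

The curve $\tilde C$ meets the exceptional locus of $\tilde S\to S$ in at most $\sum_\sQ\mu_q\le Nn=o(N^2H)$ points. Any other node between $\tilde C_\alpha$ and $\tilde C_\beta$ is a node of $Y$. By Lem.~\ref{lem:nodes}, either $\alpha$ and $\beta$ have the same color, or neither is split. For fixed $\alpha$, the $\beta$ of these two kinds have $\sum d_\beta=o(N)$, uniformly in $\alpha$. Since $C_\alpha\cdot C_\beta=d_\alpha d_\beta(h_\alpha+h_\beta)$, all such pairs contribute at most $o(N)\sum d_\alpha|h_\alpha|=o(N^2H)$.
\end{proof}

\begin{lem}\label{lem:Delta}
The averages of $\nu_\alpha$, $\Delta_\alpha$ and $|c_\alpha^2|$ are $o(H)$, and
\begin{equation}\label{eq:mass}
\sum_{q\in\sQ}\bar y_q^2=(2+o(1))H .
\end{equation}
\end{lem}

\begin{proof}
We have $c_\alpha\cdot\bar c=W_\alpha+(d_\alpha/N)c_\alpha^2$, and $\bE|c_\alpha^2|\le10H+n=o(NH)$. So Lem.~\ref{lem:W} gives $\bE|c_\alpha\cdot\bar c|=o(H)$. In particular $|\bar c^2|=o(H)$, which is \eqref{eq:mass}. Expanding $(c_\alpha-\bar c)^2$ now shows
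\begin{equation}\label{eq:square}
\bE|c_\alpha^2+\Delta_\alpha|=o(H).
\end{equation}

Apply Prop.~\ref{prop:ineq} with $\sigma=\lfloor m^{1/2}\rfloor$, drop the primed sum, and divide by $(2-w)\sigma$. This gives
\[
\bE\bigl(\nu_\alpha/d_\alpha-d_\alpha c_\alpha^2\bigr)\le3n/\sigma+44\sigma H/m=o(H).
\]
Since $1\le d_\alpha\le e$, this and \eqref{eq:square} give $\bE\,\nu_\alpha=o(H)$ and $\bE\,\Delta_\alpha=o(H)$. Then \eqref{eq:square} bounds $\bE|c_\alpha^2|$.
\end{proof}

\subsection{Bounded degree excludes a near pencil}\label{sec:end}
By Markov's inequality there is $\varepsilon=o(1)$ such that the branch points with
\[
W_\alpha,\ \nu_\alpha,\ \Delta_\alpha,\ |c_\alpha^2|\ \le\ \varepsilon H
\]
have total weight $1-o(1)$. Call these \emph{typical}.

\subsubsection{Choosing a test curve}
Pick distinct typical points $\beta_0,\beta_1$, and write $\psi_i=\psi_{\beta_i\beta_0}$. Suppose $\beta_1,\dots,\beta_i$ have been chosen, and $L(\psi_1,\dots,\psi_i)=L(u)$ is a proper subfield of $L(t)$. Its index is at most $e^2$. By Prop.~\ref{prop:primitive}(c) some typical $\beta_{i+1}\ne\beta_0$ is not a union of fibers of $u$. Then $\psi_{i+1}\notin L(u)$, and the index drops. So $L(\psi_1,\dots,\psi_s)=L(t)$ for some $s\le e^2$.

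The map $\Psi=(\psi_1,\dots,\psi_s)$ on $\bP^1_L$ is birational onto its image. The pairs $b\ne b'$ with $\Psi(b)=\Psi(b')$ are isolated solutions of equations of bounded degree. By B\'ezout's theorem their number is bounded in terms of $e$. Also, as $W_{\beta_i}\le\varepsilon H$, the $\alpha\ne\beta_i$ with $c_\alpha\cdot c_{\beta_i}>\sqrt\varepsilon H$ have weight at most $\sqrt\varepsilon$.

So there is a typical $\alpha\notin\{\beta_0,\dots,\beta_s\}$ such that $\Psi$ separates the geometric points of $\alpha$, and
\begin{equation}\label{eq:test}
c_\alpha\cdot c_{\beta_i}\le\sqrt\varepsilon H\qquad(0\le i\le s).
\end{equation}
Fix this $\alpha$, and abbreviate $d=d_\alpha$ and $y_q=y_{\alpha q}$.

\subsubsection{Its genus is small}
Restrict $\psi_i$ to $\tilde S$. Its divisor is
\[
d_{\beta_0}\tilde C_{\beta_i}-d_{\beta_i}\tilde C_{\beta_0}+\sum_{q\in\sQ}k_q\sE_q+\pi^*\Theta,\qquad
k_q=d_{\beta_0}d_{\beta_i}(y_{\beta_iq}-y_{\beta_0q}),
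\]
for some divisor $\Theta$ on $B$. Since $B$ is a line, we may multiply $\psi_i$ by a function on $B$ so that $\Theta$ is supported at one point. The $k_q$ are integers, so
\[
\sum|k_q|\le\sum k_q^2\le2e^4(\Delta_{\beta_i}+\Delta_{\beta_0})=o(H).
\]

On the normalization of $C_\alpha$, the term $\pi^*\Theta$ contributes only zeros or only poles. Counting the other kind, and using \eqref{eq:test}, we see that $\psi_i$ has degree at most
\[
d_{\beta_0}\tilde C_{\beta_i}\cdot\tilde C_\alpha+d_{\beta_i}\tilde C_{\beta_0}\cdot\tilde C_\alpha+e\sum|k_q|=o(H)
\]
on that curve.

A general $\bC$-linear combination of the $\psi_i$ separates the points in a general fiber of $C_\alpha\to B$. So it generates $\bC(C_\alpha)$ over $\bC(B)$, and it has degree $d'=o(H)$. If $d\ge2$, Castelnuovo's inequality gives $g_\alpha\le(d-1)(d'-1)$. If $d=1$, then $g_\alpha=0$. In either case
\begin{equation}\label{eq:genus}
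2g_\alpha-2+2d\le2(d-1)d'=o(H).
\end{equation}

\subsubsection{The contradiction}
We have $K_{\tilde S}=-2\xi-2F+\sum\sE_q$ and $2h_\alpha=c_\alpha^2+\sum y_q^2$. Therefore
\[
K_{\tilde S}\cdot c_\alpha=\sum y_q(1-y_q)-c_\alpha^2-2 .
\]
Adjunction, with \eqref{eq:delta} and \eqref{eq:genus}, gives
\[
d\sum_{q\in\sQ}y_q(1-y_q)\le(2g_\alpha-2+2d)+\nu_\alpha+d(d-1)|c_\alpha^2|=o(H).
\]

By Lem.~\ref{lem:model}, $\bar y_q\le1/2$ for all $q$. If $|y_q-\bar y_q|<\bar y_q/2$, then $\bar y_q/2<y_q<3/4$, and so $y_q(1-y_q)\ge\bar y_q/8\ge\bar y_q^2/4$. Thus in every case
\[
\bar y_q^2\le4(y_q-\bar y_q)^2+4y_q(1-y_q).
\]
Summing over $\sQ$ gives $\sum\bar y_q^2\le4\Delta_\alpha+o(H)=o(H)$. Since $H>0$, this contradicts \eqref{eq:mass}. So the systems of Prop.~\ref{prop:primitive} do not exist, and Thm.~\ref{thm:main} is proved. \qed

\section{What the full conjecture still needs}\label{sec:remains}

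The degree bound enters only in \S\ref{sec:descent} and \S\ref{sec:proof}. The proof of Prop.~\ref{prop:ineq} does not use it. In \S\ref{sec:end} it lets us bound the genus of a branch curve linearly in its intersections with the others. For curves of unbounded degree we have no such bound, and we cannot exclude a near pencil of curves of very large genus.

\begin{prob}
Does \eqref{eq:problem} have any regular solution when $k=\bC$ and $m$ is large?
\end{prob}

A negative answer would disprove Conj.~\ref{conj:DD} over $\bC(a_1,\dots,a_m)$. The problem resembles that of finding a conic bundle that is not unirational, for which \cite{DJR} excludes rational multisections of degree two.

\begin{thebibliography}{NSW}

\bibitem[BSF]{BSF} L.~Bary-Soroker and A.~Fehm, \emph{Open problems in the theory of ample fields}, arXiv:1106.1310.

\bibitem[dBP]{dBP} M.~de Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

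\bibitem[BR]{BR} J.~Buhler and Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.

\bibitem[DD]{DD} P.~D\`ebes and B.~Deschamps, \emph{The regular inverse Galois problem over large fields}, in Geometric Galois Actions 2, London Math. Soc. Lecture Note Ser. \textbf{243} (1997), 119--138.

\bibitem[DJR]{DJR} J.~Diller, L.~Ji and E.~Riedl, \emph{Nonexistence of degree two rational multisections of conic bundles over the plane}, arXiv:2609.00185.

\bibitem[FL]{FL} A.~Fehm and F.~Legrand, \emph{A note on finite embedding problems with nilpotent kernel}, arXiv:2011.07536.

\bibitem[Fr]{Fr} M.~D.~Fried, \emph{The Main Conjecture of Modular Towers and its higher rank generalization}, S\'emin. Congr. \textbf{13} (2006), 165--230.

\bibitem[HJ]{HJ} D.~Haran and M.~Jarden, \emph{Regular split embedding problems over complete valued fields}, Forum Math. \textbf{10} (1998), 329--351.

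\bibitem[Hi]{Hi} F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and Geometry II, Progr. Math. \textbf{36} (1983), 113--140.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ke]{Ke} L.~M.~Kelly, \emph{A resolution of the Sylvester--Gallai problem of J.-P.~Serre}, Discrete Comput. Geom. \textbf{1} (1986), 101--104.

\bibitem[Ko]{Ko} J.~Koenigsmann, \emph{The regular inverse Galois problem over non-large fields}, J. Eur. Math. Soc. \textbf{6} (2004), 425--434.

\bibitem[Mo]{Mo} A.~Moriwaki, \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{11} (1998), 569--600.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

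\bibitem[Pa]{Pa} D.~Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. \textbf{13} (2009), 2205--2252.

\bibitem[Pop]{Pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996), 1--34.

\bibitem[Ye]{Ye} J.~Ye, \emph{The regular inverse Galois problem over fields avoiding a curve}, arXiv:2610.19689.

\end{thebibliography}

\end{document}
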